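\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{The query complexity of fair allocation to submodular agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many value queries are needed in order to give each of $n$ submodular agents a constant fraction of her maximin share (MMS). Known algorithms for this task examine every one of the $m$ goods, whereas for additive valuations there are algorithms whose dependence on $m$ is logarithmic. We show that for randomized algorithms the answer is $\Theta(n\log n)$, no matter how large $m$ is. Specifically, $O(n\log n)$ queries suffice for a $\frac13$-MMS allocation, and $\Omega(n\log n)$ queries are necessary for every constant ratio, already for budget-additive valuations. For arbitrary entitlements, we give every agent $\frac13$ of her anyprice share (APS), matching the best constant known, with a number of queries that is polynomial in $n$ alone. Our algorithms treat random sets of goods as single items, and allocate them by a bidding game, by binary search, or by a moving knife.
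\end{abstract}

\section{Introduction}

A set $\M$ of $m$ indivisible goods is to be divided, without payments, among $n$ agents. Agent $i$ has a submodular valuation $v_i$ and an entitlement $b_i>0$, where $\sum_i b_i=1$. The allocation algorithm learns about $v_i$ only by asking for the values of bundles. We study how many such questions it must ask in order to give every agent a constant fraction of her fair share.

The question matters most when there are many more goods than agents. Consider a broadcaster who divides a year of free advertising slots among several charities. A charity values a set of slots by the number of different viewers that it reaches, which is a submodular function. Evaluating one proposed schedule requires a forecast, and there may be millions of slots. The charities can evaluate a limited number of schedules, but they cannot evaluate every slot.

For additive valuations, a line of work that starts with Oh, Procaccia and Suksompong~\cite{OPS} obtains fair allocations with a number of queries that is logarithmic in $m$. Feige~\cite{Feige} asks which classes of valuations allow fair allocation with $O(\log m)$ bits of communication per agent, and whether one can go below $\log m$. His protocols are for unit demand and additive valuations. For submodular valuations, to our knowledge, no algorithm with $o(m)$ queries was known to achieve an approximation ratio that is independent of $n$. We show that the dependence on $m$ can be removed entirely, and we find the optimal dependence on $n$.

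\subsection{Fairness notions}

We use two standard benchmarks. For equal entitlements, the \emph{maximin share} (MMS)~\cite{Budish} of an agent is the value of the worst bundle in her best partition of $\M$ into $n$ bundles. For arbitrary entitlements we use the \emph{anyprice share} (APS)~\cite{BEF}, in which the partition is replaced by a distribution over bundles. An allocation is $\rho$-MMS (or $\rho$-APS) if each agent values her bundle at least $\rho$ times her share. When entitlements are equal, every $\rho$-APS allocation is also $\rho$-MMS.

\subsection{Notions of complexity}

\begin{itemize}
\item \emph{Value queries.} A query names an agent $i$ and a set $S\subseteq\M$, and the answer is $v_i(S)$. We count the queries made to all agents together. The algorithm is given neither the shares nor any bound on the range of the values.
\item \emph{Communication.} As in~\cite{Feige}, every agent knows her own valuation, all agents see a common random string, and we count the bits that they broadcast.
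\end{itemize}
Probabilities and expectations are over the coins of the algorithm. The instance is always a worst case one.

\subsection{Classes of valuation functions}

All valuations are monotone and give the empty set value $0$. We write $v(X\mid C)=v(X\cup C)-v(C)$. A valuation is \emph{submodular} if $v(X\mid C)\ge v(X\mid C')$ whenever $C\subseteq C'$. It is \emph{budget-additive} if it is the minimum of an additive valuation and a constant, and it is \emph{XOS} if it is a maximum of additive valuations. Budget-additive valuations are submodular, and submodular valuations are XOS.

\subsection{Our main results}

Our first two theorems determine the randomized query complexity of $\rho$-MMS allocations, up to a constant factor, for every constant $0<\rho\le\frac13$.

\begin{theorem}\label{thm:upper}
For $n$ equally entitled submodular agents and every $0<\delta\le\frac12$, there is a randomized algorithm that makes $O(n\log\frac n\delta)$ value queries in expectation, and with probability at least $1-\delta$ outputs a $\frac13$-APS (and hence $\frac13$-MMS) allocation.
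\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n$ be larger than some absolute constant, let $m\ge 2n$, and let $0<\rho\le1$. Suppose that a randomized algorithm outputs a $\rho$-MMS allocation with probability at least $\frac23$ on every instance with budget-additive valuations. Then on some such instance its expected number of value queries is at least $\frac{1}{3000}\rho\, n\log_2 n$.
\end{theorem}

Randomization is essential in Theorem~\ref{thm:upper}. For a fixed number of additive agents and any $\rho>0$, deterministic algorithms need $\Omega(\log m)$ value queries~\cite{Bu}.

For arbitrary entitlements, the best constant that we know of is $\frac13$, obtained in~\cite{BF} with a number of queries that grows at least linearly with $m$. We obtain the same constant with no dependence on $m$, on the entitlements, or on the range of the values.

\begin{theorem}\label{thm:aps}
For $n$ submodular agents with arbitrary entitlements and every $0<\delta\le\frac12$, there is a randomized algorithm that makes at most $\mathrm{poly}(n)\cdot\log\frac1\delta$ value queries, and with probability at least $1-\delta$ outputs a $\frac13$-APS allocation.
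\end{theorem}

Both algorithms run in expected polynomial time. They also give low communication protocols, which place submodular valuations among the classes that Feige's question asks about.

\begin{corollary}\label{cor:comm}
For equally entitled submodular agents, there is a protocol that finds a $\frac13$-MMS allocation with probability at least $1-\frac1n$, and whose expected communication is $O(\log n)$ bits per agent on average.
\end{corollary}

The query bounds do not extend to the next class in the hierarchy.

\begin{proposition}\label{pro:xos}
For XOS valuations and $\rho>\frac4n$, every algorithm that makes at most $Q$ value queries has an instance on which it finds a $\rho$-MMS allocation with probability at most $(Q+2)\,n\,e^{-m/(8n^2)}$.
\end{proposition}

We note two limitations. The constants and exponents in our upper bounds are very large, as we chose them to keep the proofs short. Also, with polynomially many queries one can get $\frac{10}{27}$ of the MMS~\cite{BF}, and we do not know whether $O(n\log n)$ queries suffice for that ratio.

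\subsection{Basic definitions}

\begin{definition}
The maximin share of an agent with valuation $v$ is $\max\min_j v(B_j)$, where the maximum is over all partitions $B_1,\dots,B_n$ of $\M$.
\end{definition}

\begin{definition}[\cite{BEF}]\label{def:aps}
The anyprice share of an agent with valuation $v$ and entitlement $b$ is the largest $\mu$ for which there is a random set $S\subseteq\M$ such that $v(S)\ge\mu$ always, and $\Pr[e\in S]\le b$ for every good $e$.
\end{definition}

A uniformly random bundle of an MMS partition shows that for $b=\frac1n$ the APS is at least the MMS. Goods that our algorithms leave unassigned may be given to any agent.

\subsection{Related work}

We list the closest results by setting.

\begin{itemize}
\item \emph{Submodular valuations, polynomially many queries.} Barman and Krishnamurthy~\cite{BK} gave the first constant approximation of the MMS, and Ghodsi et al.~\cite{GHSSY} obtained $\frac13$. Ben Uziahu and Feige~\cite{BF} obtained $\frac{10}{27}$, and $\frac13$ of the APS for arbitrary entitlements; see also~\cite{CKKM} for the APS. Chekuri et al.~\cite{CKMV} approximate the MMS by rounding a fractional allocation. Feige and Fine~\cite{FF} obtain a constant ratio together with envy-freeness up to one good (EF1), using comparison queries.

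\item \emph{Additive valuations, few queries.} EF1 allocations can be found with $O(\log m)$ value queries for up to three agents~\cite{OPS}; see~\cite{DI,LLTZ} for more agents. Bu et al.~\cite{Bu} find a $\frac12$-MMS allocation with $O(n^4\log m)$ comparison queries. For fixed $\varepsilon$ and large $n$, Lin, Liu, Tao, Wu and Zhang obtain $(1-\varepsilon)$-MMS with $O(n^2\log m+n^8)$ comparison queries, as reported in~\cite{YS}. Feige~\cite{Feige} gets $\frac{n}{2n-1}$ of the MMS with $O(n\log m)$ expected bits, and the full MMS of unit demand agents with $O(n)$ expected bits. These ratios are better than ours. Except in the unit demand case, the costs grow with $m$.

\item \emph{Random sampling.} Edmonds and Pruhs~\cite{EP} find an approximately proportional division of a cake with $O(n)$ randomized queries. For submodular agents who arrive online, Chawla et al.~\cite{CHKMS} give each agent either a single good or a random sample, and obtain $\frac1{24}$-MMS with constant probability. Their algorithm is given the shares and uses the marginal values of individual goods. Our Theorem~\ref{thm:upper} involves a similar choice between two kinds of bundles.
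\end{itemize}

Our proofs use several known ideas. The bidding game is from~\cite{BEF}. Bidding in proportion to the highest marginal value, and charging an agent's losses to the payments of the others, are from~\cite{BF}. Repeatedly lowering the targets of unsatisfied agents is from~\cite{BK,GHSSY}. Claim~\ref{cl:drift} is the differential inequality behind the continuous greedy algorithm~\cite{CCPV}. Claim~\ref{cl:remove} is an approximate form of the usual rule for removing one agent and one good, with accounting similar to that of~\cite{CHKMS}. The moving knife is classical~\cite{DS}, and Proposition~\ref{pro:xos} adapts a standard hiding argument~\cite{MSV}.

\section{Proofs of our results}

\subsection{Preliminaries}

In a \emph{random partition} of a set into $N$ parts, each good is placed independently in a uniformly random part.

Fix a submodular valuation $v$ and a number $\mu>0$, and put $f=\min\{v/\mu,1\}$. The function $f$ is submodular, and $f(X\mid C)\le v(X\mid C)/\mu$.

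\begin{definition}
For $K\ge1$, a \emph{$K$-witness} for $\mu$ in a set $R$ of goods is a random set $S\subseteq R$ such that $\Pr[e\in S]\le\frac1K$ for every $e$, and $K\cdot\E[1-f(S)]\le\frac1{100}$.
\end{definition}

The random set of Definition~\ref{def:aps} is a $\frac1b$-witness for the APS. A $K$-witness is also a $K'$-witness for every $1\le K'\le K$. Witnesses appear only in the analysis.

Fix an order on the goods, and let $S_{<e}$ be the set of goods of $S$ that precede $e$. Given a $K$-witness and a set $C\subseteq R$, define the \emph{weights}
\[
w^C(e)=K\cdot\E\big[\one_{e\in S}\,f(e\mid C\cup S_{<e})\big],\qquad w^C(X)=\sum_{e\in X}w^C(e),\qquad w=w^{\emptyset}.
\]
A set $X$ is \emph{$\eta$-thin} if it is empty or $w(X)-\max_{e\in X}w(e)\le\eta$. A thin set behaves almost like a single good.

\begin{claim}\label{cl:weights}
For all $C,X\subseteq R$ the following hold.
\begin{enumerate}
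\item $w^C(R)\ge K(1-f(C))-\frac1{100}$.
\item $w^C(e)\le\min\{w(e),f(e\mid C)\}$ for every $e$.
\item $w(X)\le Kf(X)\le K$.
\item If $X$ is $\eta$-thin, then $w^C(X)\le f(X\mid C)+\eta$.
\end{enumerate}
\end{claim}
\begin{proof}
By telescoping, $w^C(R)=K\,\E f(S\mid C)\ge K\,\E[f(S)-f(C)]$, which gives item 1. Item 2 follows from submodularity and $K\Pr[e\in S]\le1$. Item 3 follows from $\sum_{e\in S\cap X}f(e\mid S_{<e})\le f(S\cap X)$. For item 4, bound the weight of the heaviest good $e$ of $X$ by $f(e\mid C)\le f(X\mid C)$, and that of every other good by its weight under $w$.
\end{proof}

\begin{claim}\label{cl:hash}
In a random partition of a subset of $R$ into $N$ parts, all parts are $\eta$-thin, except with probability at most $K^2/(N\eta^2)$.
\end{claim}
\begin{proof}
For a nonempty part $X$, let $x=w(X)-\max_{e\in X}w(e)$. The sum of $w(e)w(e')$ over ordered pairs of distinct goods of $X$ is $w(X)^2-\sum_{e\in X}w(e)^2\ge w(X)\,x\ge x^2$. The total of these sums over all parts has expectation at most $w(R)^2/N\le K^2/N$. Apply Markov's inequality.
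\end{proof}

\begin{claim}\label{cl:drift}
Let $C,U\subseteq R$, let $U_z$ contain each good of $U$ independently with probability $z$, and let $\varphi(z)=\E f(C\cup U_z)$. Then $\varphi'(z)\ge\E\,w^{C\cup U_z}(U)$.
\end{claim}
\begin{proof}
We have $\varphi'(z)=\sum_{e\in U}\E f(e\mid C\cup(U_z\setminus\{e\}))\ge\sum_{e\in U}\E f(e\mid C\cup U_z)$. Now use item 2 of Claim~\ref{cl:weights}.
\end{proof}

\begin{claim}\label{cl:remove}
Let $S$ certify that an agent with entitlement $\frac1n$ has APS $\mu>0$, and regard $S$ as an $n$-witness. Let $k\ge1$, and let $R$ be obtained from $\M$ by removing $n-k$ sets that are $\frac1{100n}$-thin for the weights of $S$. Then the agent has a $k$-witness for $\mu$ in $R$.
\end{claim}
\begin{proof}
Mark a heaviest good in each nonempty removed set. With probability at least $1-\frac{n-k}{n}=\frac kn$, the set $S$ contains no marked good. Using an additional coin, choose a subevent $A$ of this event with probability exactly $\frac kn$. Let $S'$ be $S\cap R$ conditioned on $A$. Then $\Pr[e\in S']\le\frac1k$ for every $e$. Since $f(S)=1$, submodularity gives $1-f(S\cap R)\le\sum_{e\in S\setminus R}f(e\mid S_{<e})$. Hence
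\[
k\,\E[1-f(S')]=n\,\E\big[\one_A\,(1-f(S\cap R))\big]
\]
is at most the total weight of the unmarked removed goods, which is at most $\frac1{100}$.
\end{proof}

Besides the Chernoff and Hoeffding bounds, we use three known facts.
\begin{enumerate}
\item[(F1)] Let $g$ be monotone and submodular, with values in $[0,1]$ and with all marginal values of goods at most $\vartheta$. If $Y$ contains goods independently, then $\mathrm{Var}\,g(Y)\le\vartheta$. Indeed, the Efron--Stein inequality~\cite{BLM} bounds the variance by $\E\sum_{e\in Y}(g(Y)-g(Y\setminus\{e\}))^2$, and $\sum_{e\in Y}(g(Y)-g(Y\setminus\{e\}))\le1$ by submodularity.
\item[(F2)] Take $L$ independent samples of a real random variable $\xi$. Except with probability $2e^{-2L\varepsilon^2}$, for all $s$ simultaneously, the fraction of samples below $s$ is within $\varepsilon$ of $\Pr[\xi<s]$~\cite{Massart}.
\item[(F3)] For a random partition $X_1,\dots,X_N$, the indicators $\one_{e\in X_j}$ are negatively associated~\cite{DR}. In particular, if $F_1,\dots,F_h$ are nonnegative nonincreasing functions of disjoint sets of these indicators, then $\E\prod_tF_t\le\prod_t\E F_t$.
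\end{enumerate}

\subsection{Approximate APS-fair allocations with polynomially many queries}\label{sec:aps}

We prove the following lemma. It implies Theorem~\ref{thm:aps} by taking $R=\M$ and letting $\mu_i$ be the APS of agent $i$. We shall also use it for the last few agents in Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:game}
There is an algorithm that, given a set $R$ of goods, $n$ submodular agents with entitlements $b_i$, and $0<\delta\le\frac12$, makes at most $\mathrm{poly}(n)\cdot\log\frac1\delta$ value queries and has the following property. Fix any positive numbers $\mu_i$, unknown to the algorithm. With probability at least $1-\delta$, every agent $i$ who has a $\frac1{b_i}$-witness for $\mu_i$ in $R$ receives a value of at least $\mu_i/3$.
\end{lemma}

The idea is to play a bidding game on polynomially many random buckets. Bucketing may reduce the shares, so we cannot simply apply a known guarantee to the bucketed instance. Instead, we use a reserve price, which limits the number of buckets sold. Each sold bucket then costs an agent little more than a single good would. The unsold goods have tiny marginal values, and we divide them by lottery.

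Set $B=1000n^3$, $\theta=B^{-7}$, $\eta=B^{-8}$ and $N=B^{19}$. Agent $i$ has the \emph{budget}
\[
\beta_i=\frac1{K_i+1/4},\qquad\text{where}\qquad K_i=\min\Big\{\frac1{b_i},\,5n^3\Big\}.
\]
Note that $1/\beta_i\le6n^3$. The budgets sum to at most $1$. Indeed, $\beta_i\le b_i+\frac1{5n^3}$ for every $i$, and an agent with $b_i\ge\frac1n$ has $b_i-\beta_i=\frac{b_i^2}{4+b_i}\ge\frac1{5n^2}$.

\paragraph{The game.} We are given a partition of $R$ into $N$ \emph{buckets}, and a target $\tau_i\ge0$ for each agent. Agent $i$ holds a bundle $C_i$, initially empty, and has a remaining budget $\ell_i$, initially $\beta_i$. She is \emph{active} as long as $v_i(C_i)<\tau_i$. While there are active agents and unsold buckets, we do the following.
\begin{enumerate}
\item Each active agent finds $d_i$, the maximum of $v_i(X\mid C_i)$ over unsold buckets $X$. Her \emph{ideal bid} is $\min\{\ell_i,\ \beta_id_i/(2\tau_i)\}$. Her bid is the ideal bid rounded down to a multiple of $\beta_i\theta^2$.
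\item If all bids are below $\theta$, the bidding ends. Otherwise a highest bidder pays her bid and takes a bucket that attains her $d_i$.
\end{enumerate}
When the bidding ends, each unsold good is given independently to a random active agent (if there is one), chosen with probability proportional to her remaining budget. An agent \emph{fails} if her final value is below her target.

At most $1/\theta$ buckets are sold, so a game takes $\mathrm{poly}(n)$ queries. An agent's payments total at most $\beta_iv_i(C_i)/(2\tau_i)$, so an active agent has $\ell_i>\beta_i/2$.

\paragraph{An execution.} Choose the buckets by a random partition. Let $z_i$ be the value to agent $i$ of her $\lfloor1/\beta_i\rfloor$-th best bucket, and set $\tau_i=K_iNz_i$. Play the game. If no agent fails, output its allocation. Otherwise, divide the target of every agent who failed by $1+\frac1B$, and play again from the beginning, with the same buckets and a fresh lottery.

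\medskip
We now fix an agent $i$ and drop the subscript.

\begin{claim}\label{cl:games}
An execution consists of at most $B^3$ games.
\end{claim}
\begin{proof}
We show that an agent with $\tau\le z/2$ does not fail. We may assume $\tau>0$. As long as she holds nothing and a bucket of value at least $z$ is unsold, she bids $\beta\ge\theta$. The other agents have total budget at most $1-\beta$, so they win at most $\lfloor1/\beta\rfloor-1$ such rounds. Hence she wins a bucket of value at least $z$.

Since $2KN\le B^{20}$, each target is therefore lowered at most $40B\ln B+1\le B^2$ times. The number of games is at most $nB^2+1\le B^3$.
\end{proof}

In the next three claims we assume that the agent has a $K$-witness for $\mu$, that $v$ is scaled so that $\mu=1$, and that all buckets are $\eta$-thin for this witness.

\begin{claim}\label{cl:start}
The initial target is at least $\frac12$.
\end{claim}
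\begin{proof}
Let $Y$ be the union of all buckets other than her best $\lfloor1/\beta\rfloor-1\le K-\frac34$ ones. By Claim~\ref{cl:weights}, every bucket has weight at most $1+\eta$, and so
\[
\tfrac12\le K-\tfrac1{100}-(K-\tfrac34)(1+\eta)\le w(Y)\le Kf(Y)\le KNz.\qedhere
\]
\end{proof}

Call a target \emph{critical} if $\frac13\le\tau<\frac13(1+\frac1B)$. Consider a game in which the agent has a critical target and is still active when the bidding ends. Let $C$ be her bundle at that time, let $c=v(C)<\tau$, and let $U$ be the set of unsold goods.

In every round her ideal bid equals $\min\{\beta,\beta d/(2\tau)\}$. This is clear until her first purchase. After it, $d$ is at most the value of her first bucket, which is below $\tau$, and so $\beta d/(2\tau)<\beta/2<\ell$.

Let $y_1$ be the number of buckets that other agents bought at a price of at least $\beta$. Let $\beta y_2$ be the total price of the remaining buckets that they bought, and let $\beta y$ be their total payment. Then
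\[
y_1+y_2\le y\le\frac{1-\beta}{\beta}=K-\frac34 .
\]

\begin{claim}\label{cl:unsold}
For every $C'$ with $C\subseteq C'\subseteq R$, we have $w^{C'}(U)\ge(K-y_1)(1-f(C'))-2\tau y_2-0.02$.
\end{claim}
\begin{proof}
We bound the weight $w^{C'}$ of the sold buckets, using Claim~\ref{cl:weights}. The goods of $C$ have weight $0$. Every bucket has weight at most $1-f(C')+\eta$, and we use this bound for the $y_1$ expensive buckets.

Suppose that another agent bought $X$ at a price $p<\beta$. In that round our agent bid at most $p$, so her ideal bid was below $\beta$, and $\beta d/(2\tau)\le p+\beta\theta^2$. By submodularity $f(X\mid C')\le d$, and hence $w^{C'}(X)\le2\tau p/\beta+\theta^2+\eta$.

At most $1/\theta$ buckets are sold, so the terms $\theta^2$ and $\eta$ add up to at most $\theta+\eta/\theta\le0.01$. Subtract all these bounds from $w^{C'}(R)\ge K(1-f(C'))-0.01$.
\end{proof}

\begin{claim}\label{cl:critical}
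In a game in which her target is critical, the agent fails with probability at most $B^{-4}$, whatever the other targets are.
\end{claim}
\begin{proof}
We may assume that she is active when the bidding ends. Her remaining budget is at least $\beta(1-\frac c{2\tau})$. The total remaining budget is at most $1-\beta y=\beta(K-y+\frac14)$. Thus she gets each good of $U$ with probability
\[
x\ge\frac{2\tau-c}{2\tau\,(K-y+0.25)} .
\]
Let $\varphi$ be as in Claim~\ref{cl:drift}. We show that $\varphi(x)\ge\tau+\frac1B$. Otherwise, for all $z'\le x$ we have $1-\varphi(z')\ge1-\tau-\frac1B\ge2\tau-\frac2B$. Claims~\ref{cl:drift} and~\ref{cl:unsold}, together with $2K/B\le0.01$ and $2\tau\ge\frac23$, then give
\[
\varphi'(z')\ge(K-y_1)\big(2\tau-\tfrac2B\big)-2\tau y_2-0.02\ge2\tau(K-y)-0.03\ge2\tau(K-y-0.05).
\]
Since $K-y\ge0.75$, it follows that
\[
\varphi(x)\ge c+(2\tau-c)\,\frac{K-y-0.05}{K-y+0.25}\ge c+0.7(2\tau-c)\ge1.4\tau>\tau+\tfrac1B,
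\]
which is a contradiction.

In particular $U\neq\emptyset$, so the bidding ended with her bid below $\theta$, and her ideal bid below $2\theta<\beta$. Hence every good of $U$ has marginal value at most $4\tau\theta/\beta\le B^{-6}$ with respect to $C$. By (F1) and Chebyshev's inequality, $\Pr[f(C\cup U_x)<\tau]\le B^{-6}B^2=B^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Consider an agent with a $\frac1b$-witness, which is also a $K$-witness. By Claim~\ref{cl:hash}, all buckets are $\eta$-thin for her, except with probability $K^2B^{16}/B^{19}\le\frac1B$. If they are, then by Claim~\ref{cl:start} her target can drop below $\mu/3$ only if she fails with a critical target. By Claims~\ref{cl:games} and~\ref{cl:critical}, this has probability at most $\frac1B$. So an execution gives her at least $\mu/3$, except with probability $\frac2B$.

Let $r=\lceil\log_2(2n/\delta)\rceil$, and perform $2nr$ independent executions. Each agent vetoes $r$ executions in which her value is lowest. We output the allocation of an execution that no agent vetoed. The probability that $r$ or more executions give our agent less than $\mu/3$ is at most $\binom{2nr}{r}(2/B)^r\le(4en/B)^r\le2^{-r}\le\delta/n$. If there are fewer, she vetoes all of them. A union bound over the agents completes the proof.
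\end{proof}

\subsection{Approximate MMS-fair allocations with $O(n\log n)$ queries}\label{sec:mms}

Before the proof of Theorem~\ref{thm:upper}, we outline the algorithm. Suppose that $k$ agents remain, and cut the remaining goods at random into $qk$ blocks, for a large constant $q$. Let an agent collect blocks until she has a third of her share. If she needs fewer than $q$ blocks on average, and the same holds for almost all agents, then a moving knife serves everyone. If she needs more, we show that her value must often cross this level in one large jump. Such jumps are caused by single goods, and she can isolate one by binary search and leave with a thin set, which hardly hurts the others.

The agent does not know her share, and cannot afford to locate many goods in order to estimate it. But both alternatives can be tested, at all levels simultaneously, with $O(\log n)$ queries. She adopts the highest level at which one of the tests passes.

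We use the constants
\[
\alpha=10^{-3},\qquad j_0=2\cdot10^8,\qquad q=1000j_0,\qquad W=1000q,\qquad\sigma=10^{-10},
\]
and a constant $k_0\ge10^6$ that is fixed in Claim~\ref{cl:knife}. The parameters $L$ and $D$ are $O(\log\frac n\delta)$, and are fixed at the end of the proof.

Let $R$ be the set of remaining goods and let $k>k_0$ be the number of remaining agents. Take a random partition of $R$ into \emph{blocks} $X_1,\dots,X_{qk}$, and put $P_j=X_1\cup\dots\cup X_j$. For a valuation $v$ and a level $s\ge0$, define:
\begin{itemize}
\item $T(s)$ is the least $j\in\{1,\dots,W\}$ with $v(P_j)\ge s$, or $W$ if there is none;
\item $I(s)$ is the indicator of $v(P_W)\ge s$, and $Z(s)=T(s)+q(1-I(s))$;
\item $J(s)$ is the event that for some $j_0\le j<W$, both $v(P_j)<s$ and $v(X_{j+1}\mid P_j)\ge1.05s$.
\end{itemize}
The $W$ values $v(P_1),\dots,v(P_W)$ determine these for every $s$.

\paragraph{The algorithm.} While $k>k_0$, perform the following \emph{stage}. Every step uses fresh randomness.
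\begin{enumerate}
\item \emph{Estimation.} Each remaining agent $i$ is queried on $P_1,\dots,P_W$ for $L$ independent partitions. Let $\hat Z_i(s)$ be the average of $Z(s)$, and let $\hat J_i(s)$ be the frequency of $J(s)$. Her \emph{target} $s_i$ is the largest $s$ for which $\hat Z_i(s)\le0.97q$ or $\hat J_i(s)\ge\alpha$. (It exists, since $s=0$ qualifies, both functions are left-continuous step functions, and large $s$ do not qualify.) She is \emph{smooth} if $\hat Z_i(s_i)\le0.97q$, and \emph{lumpy} otherwise. A lumpy agent has $s_i>0$.

\item \emph{Search, if at least $\sigma k$ agents are lumpy.} Partition $R$ at random into $qk$ blocks, and give each good $D$ random bits. A \emph{cell} is the set of goods with a given block and a given string of bits. Each lumpy agent $i$ starts with a different block, whose index is fixed in advance. She splits her current set by the first bit and keeps a half of value at least $s_i$, then does the same with the second bit, and so on. If at some point neither half has value at least $s_i$, she gets nothing and stays. Otherwise she reaches a cell, takes it, and leaves.

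\item \emph{Knife, if fewer than $\sigma k$ agents are lumpy.} Partition $R$ at random into $qk$ blocks, and serve the agents one after the other. In an \emph{attempt}, the current agent $i$ consumes the next unused blocks one at a time, at least one and at most $W$, and stops once their union has value at least $s_i$. If it does, she keeps the union and is served. If not, these blocks are put aside and she makes another attempt. If all agents are served, the algorithm ends. If an attempt is about to start after more than $0.995qk$ blocks were consumed, the step is \emph{aborted} and all its blocks return to $R$.
\end{enumerate}
When $1\le k\le k_0$, apply Lemma~\ref{lem:game} to $R$ and the remaining agents, with entitlements $\frac1k$ and error probability $\delta/2$.

A stage makes $O(k(L+D))$ queries. The estimates of an agent are \emph{accurate} if for every $s$,
\[
|\hat Z_i(s)-\E Z(s)|\le0.01q\qquad\text{and}\qquad|\hat J_i(s)-\Pr[J(s)]|\le\alpha/2 .
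\]

\begin{claim}\label{cl:accurate}
The estimates of an agent are accurate, except with probability $4We^{-\Omega(L)}$.
\end{claim}
\begin{proof}
Let $a_j=v(P_j)$ and $a'_j=\max\{a_j,\ v(X_{j+1}\mid P_j)/1.05\}$. The intervals $(a_j,a'_j]$ are disjoint, because $a'_j\le a_{j+1}$. Therefore
\[
Z(s)=1+\sum_{j=1}^{W-1}\one_{a_j<s}+q\,\one_{a_W<s},\qquad\one_{J(s)}=\sum_{j=j_0}^{W-1}\big(\one_{a_j<s}-\one_{a'_j<s}\big).
\]
Apply (F2) with $\varepsilon=\alpha/(4W)$ to each of the at most $2W$ variables $a_j,a'_j$.
\end{proof}

We first show that the targets are high enough.

\begin{claim}\label{cl:target}
If agent $i$ has a $k$-witness for $\mu$ in $R$ and her estimates are accurate, then $s_i\ge\mu/3$.
\end{claim}
\begin{proof}
Scale so that $\mu=1$, and write $T,I,Z,J$ for the objects at level $s=\frac13$. If $\Pr[J]\ge1.5\alpha$, then $\hat J_i(\frac13)\ge\alpha$ and we are done. So assume $\Pr[J]<1.5\alpha$. It suffices to show that $\E Z\le0.96q$.

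Put $a=1-\frac1{100k}\ge0.999$ and $c_j=f(P_j)$. Condition on $X_1,\dots,X_j$, where $j<W$, and suppose that $c_j<\frac13$. The block $X_{j+1}$ contains each good of $U=R\setminus P_j$ independently, with probability at least $\frac1{qk}$. Apply Claim~\ref{cl:drift} with $C=P_j$. The goods of $P_j$ have weight $0$, so Claim~\ref{cl:weights} gives $\varphi'\ge k(a-\varphi)$. Thus $(a-\varphi(z))e^{kz}$ is nonincreasing, and
\[
\E[c_{j+1}-c_j\mid X_1,\dots,X_j]\ge(1-e^{-1/q})(a-c_j)\ge\frac{a-c_j}{q+1}.
\]
Define the increasing convex function
\[
\psi(c)=\int_0^c\frac{dz}{a-\min\{z,1/3\}} .
\]
For $c_j<\frac13$ we have $\psi'(c_j)=\frac1{a-c_j}$, so the conditional expectation of $\psi(c_{j+1})-\psi(c_j)$ is at least $\frac1{q+1}$. Multiply by $\one_{T>j}$, and sum over $j_0\le j<W$. This gives
\[
\frac{\E T-j_0}{q+1}\le\E\big[\one_{T>j_0}\,\psi(c_T)\big].
\]
If $T>j_0$ and $J$ does not occur, then $c_{T-1}<\frac13$ and $c_T<\frac13+0.35$, and hence
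\[
\psi(c_T)\le\ln\frac a{a-1/3}+\frac{0.35}{a-1/3}\le0.94 .
\]
In any case $\psi(c_T)\le\psi(1)\le1.5$. Therefore $\E T\le j_0+(q+1)(0.94+1.5\Pr[J])\le0.95q$. Finally, $\Pr[I=0]\le\Pr[T=W]\le\E T/W$, so $\E Z\le1.001\,\E T\le0.96q$.
\end{proof}

The next claim says that a late jump is almost always caused by a single valuable good.

\begin{claim}\label{cl:jump}
Let $s>0$ and $H=\{e\in R: v(e)\ge s\}$. Then $\Pr[J(s)\text{ and }P_W\cap H=\emptyset]\le\alpha/4$.
\end{claim}
\begin{proof}
Let $A_j$ be the event that $v(P_j)<s$, $v(X_{j+1}\mid P_j)\ge1.05s$ and $X_{j+1}\cap H=\emptyset$. Suppose that $A_j$ occurs. Add goods of $X_{j+1}$ one at a time to a set $V$, until $v(V\mid P_j)\ge s/40$. Then $v(V\mid P_j)<s/40+s$, and so $V'=X_{j+1}\setminus V$ also satisfies $v(V'\mid P_j)\ge s/40$.

Split every block at random into two halves. By subadditivity and symmetry, with probability at least $\frac12$ the part of $V$ in the first half of $X_{j+1}$ has marginal value at least $s/80$ over $P_j$. Independently, the same holds for the part of $V'$ in the second half.

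Consider the $2j+2$ halves of $X_1,\dots,X_{j+1}$. Call a pair $\{Y,Y'\}$ of them \emph{special} if the union $Q$ of the other $2j$ halves satisfies
\[
v(Q)<s,\qquad v(Y\mid Q)\ge s/80,\qquad v(Y'\mid Q)\ge s/80 .
\]
We have shown that the two halves of $X_{j+1}$ form a special pair with probability at least $\Pr[A_j]/4$. The halves are exchangeable, so every pair has the same probability of being special.

We now bound the number of special pairs in any outcome. Fix a special pair $\{Y,Y'\}$, with its set $Q$. If $F_1,\dots,F_t$ are disjoint subsets of $Q$, then $\sum_u v(F_u\mid Q\setminus F_u)\le v(Q)<s$ by submodularity. So at most $79$ of them have $v(F_u\mid Q\setminus F_u)\ge s/80$. Again by submodularity, this last inequality holds in each of the following two cases:
\begin{itemize}
\item $F_u$ is the union of a special pair that shares no half with $\{Y,Y'\}$;
\item $F_u$ is a half other than $Y'$ that forms a special pair with $Y$.
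\end{itemize}
Hence in the graph of special pairs, every matching has at most $80$ edges, and every degree is at most $80$. The graph thus has a vertex cover of size at most $160$, and at most $12800$ edges. It follows that
\[
\Pr[A_j]\le\frac{4\cdot12800}{\binom{2j+2}{2}}\le\frac{25600}{j(j+1)} .
\]
The sum over $j\ge j_0$ is at most $25600/j_0\le\alpha/4$.
\end{proof}

We can now show that both kinds of steps make progress. Neither of the next two claims assumes a witness.

\begin{claim}\label{cl:search}
In a search step, a lumpy agent with accurate estimates leaves with probability at least $\alpha^2/(8W)$.
\end{claim}
\begin{proof}
Let $s=s_i$, let $X$ be her block, and let $H$ be as in Claim~\ref{cl:jump}. Accuracy gives $\Pr[J(s)]\ge\alpha/2$. By Claim~\ref{cl:jump}, $P_W$ meets $H$ with probability at least $\alpha/4$, so $X$ meets $H$ with probability at least $\alpha/(4W)$. Also, $J(s)$ implies $v(X_1)<s$, so $v(X\setminus H)<s$ with probability at least $\alpha/2$. These two events concern disjoint sets of goods, and hence are independent. If both occur, then a subset of $X$ has value at least $s$ if and only if it meets $H$. In that case every set that she keeps meets $H$, and the search reaches a cell.
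\end{proof}

\begin{claim}\label{cl:knife}
If $k_0$ is a sufficiently large constant and all estimates are accurate, then a knife step serves all agents with probability at least $0.003$.
\end{claim}
\begin{proof}
Give agent $i$ an allowance $\pi_i$, equal to $0.99q$ if she is smooth and to $4W/\alpha$ if she is lumpy. Since fewer than $\sigma k$ agents are lumpy, $\sum_i\pi_i\le0.991qk$.

For $0\le t\le qk-W$, let $Y_{i,t}$ be the value of $T(s_i)-\pi_iI(s_i)$, computed for $v_i$ on the blocks $X_{t+1},\dots,X_{t+W}$ in place of $X_1,\dots,X_W$. It lies in an interval of length $\Lambda=5W/\alpha$, and it does not increase when goods are added to these blocks. Moreover,
\[
\E Y_{i,t}\le-0.01q .
\]
For a smooth agent this holds because $\E Z(s_i)\le0.98q$, that is, $\E[T(s_i)-qI(s_i)]\le-0.02q$. For a lumpy agent, $J(s_i)$ implies $I(s_i)=1$, so $\E Y_{i,t}\le W-\pi_i\alpha/2=-W$.

The position at which an attempt starts depends on the earlier blocks, so we need to control $F_{i,t}=\E[Y_{i,t}\mid X_1,\dots,X_t]$. Fix $i$ and $t\le0.995qk$, and let $h=\lfloor0.005qk/W\rfloor\ge1$. Let $\bar Y$ be the average of $Y_{i,t},Y_{i,t+W},\dots,Y_{i,t+(h-1)W}$. Given $X_1,\dots,X_t$, the later blocks are exchangeable, so $F_{i,t}=\E[\bar Y\mid X_1,\dots,X_t]$. For $\lambda>0$, Jensen's inequality, (F3) and Hoeffding's lemma give
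\[
\Pr[F_{i,t}>0]\le\E e^{\lambda F_{i,t}}\le\E e^{\lambda\bar Y}\le\big(\E e^{\lambda Y_{i,t}/h}\big)^h\le\exp\Big(-0.01q\lambda+\frac{\lambda^2\Lambda^2}{8h}\Big).
\]
For the best $\lambda$ this is $\exp(-2h(0.01q/\Lambda)^2)=e^{-\Omega(k)}$. There are at most $qk^2$ pairs $(i,t)$. Choose $k_0$ so that for all $k>k_0$, the probability that some pair has $F_{i,t}>0$ is at most $0.001$.

For the analysis, halt the step also when an agent $i$ is about to start an attempt after $t$ consumed blocks and $F_{i,t}>0$. Whether agent $i$ makes an attempt at position $t$ in the halted process is determined by $X_1,\dots,X_t$. Hence the sum of $Y_{i,t}$ over the attempts made has expectation at most $0$. This sum equals the number of consumed blocks minus the allowances of the served agents. So the expected number of consumed blocks is at most $0.991qk$. By Markov's inequality, the halted process consumes more than $0.995qk$ blocks with probability at most $991/995<0.996$. The actual step is therefore aborted with probability at most $0.996+0.001$.
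\end{proof}

We are now ready to prove the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For every agent with positive APS, fix a random set as in Definition~\ref{def:aps}, and regard it as an $n$-witness. Call a stage \emph{faulty} if some estimates are inaccurate, or if some cell of its search step is not $\frac1{100n}$-thin for one of these witnesses. The cells form a random partition into at least $2^D$ parts. By Claims~\ref{cl:accurate} and~\ref{cl:hash}, given any history, a stage is faulty with probability at most
\[
4Wn\,e^{-\Omega(L)}+10^4n^5\,2^{-D}.
\]
Let $p_0=\frac12\min\{\sigma\alpha^2/(8W),\ 0.003\}$. Choose $L,D=O(\log\frac n\delta)$ so that this probability is at most $p_0\delta/(2n)$.

\emph{Number of queries.} Let $k_t$ be the number of agents at the start of stage $t$, with $k_t=0$ if there is no such stage. Given any history, all estimates are accurate with probability at least $\frac12$. By Claims~\ref{cl:search} and~\ref{cl:knife}, $\E k_{t+1}\le(1-p_0)\E k_t$. Hence $\sum_t\E k_t\le n/p_0$, and the stages make $O(n\log\frac n\delta)$ queries in expectation. The final call to Lemma~\ref{lem:game} involves at most $k_0$ agents, and makes $O(\log\frac1\delta)$ queries.

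\emph{Fairness.} The expected number of stages is at most $n/p_0$, so with probability at least $1-\delta/2$ no stage is faulty. Suppose that this is the case. Whenever $k$ agents remain between stages, $R$ was obtained from $\M$ by removing $n-k$ cells, all of them thin. By Claim~\ref{cl:remove}, every remaining agent with positive APS has a $k$-witness for her APS in $R$. By Claim~\ref{cl:target}, her target is at least a third of her APS, and an agent who leaves during a stage gets at least her target. The agents who reach the final call satisfy the hypothesis of Lemma~\ref{lem:game}. They all get a third of their APS, except with probability $\delta/2$.
\end{proof}

\subsection{Polynomial time and low communication}

In both algorithms, choosing a random partition and preparing a query take time polynomial in $n$, $m$ and $\log\frac1\delta$. Thus the expected running time is polynomial, counting arithmetic operations on values at unit cost.

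\begin{proof}[Proof of Corollary~\ref{cor:comm}]
Run the algorithm of Theorem~\ref{thm:upper} with $\delta=\frac1n$, taking all random choices from the common string. Targets are never announced. Each agent performs the estimation step by herself, and sends one bit to say whether she is smooth. In a search step she sends $O(D)$ bits that describe her choices. In a knife step, one bit is sent per consumed block. So a stage costs $O(k\log n)$ bits, and all stages cost $O(n\log n)$ bits in expectation.

In the final call there are at most $k_0$ agents. A bid of agent $i$ is $\beta_i\theta^2$ times an integer that is at most $\theta^{-2}$, so it takes $O(1)$ bits. The same holds for the name of a bucket, and for announcing that an agent is active or has failed. Hence an execution costs $O(1)$ bits. The $O(\log n)$ executions and the vetoes cost $O(\log n)$ bits in total.
\end{proof}

\subsection{Negative examples}

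We first prove the lower bound. In the hard instances, an agent may have a hidden set of valuable goods. A query on a large bundle does not reveal whether she has one, and it takes many small bundles to rule this out with enough confidence.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $m=2n$, as additional goods can be made worthless. Let $h=\lfloor16/\rho\rfloor+1\le17/\rho$. Independently for each agent $i$, let $D_i$ be empty with probability $\frac12$, and a uniformly random set of $n$ goods otherwise. Her valuation is the budget-additive function
\[
v_i(S)=\min\{h,\ |S|+h\,|S\cap D_i|\}.
\]
If $D_i\ne\emptyset$, then her MMS is $h$. In that case a bundle that avoids $D_i$ and has at most $16$ goods is worth less than $\rho h$.

Consider a deterministic algorithm that makes at most $Q=\rho n\log_2n/1000$ queries. A query with $|S|\ge h$ always returns $h$. For a query with $|S|<h$, we reveal $S\cap D_i$, which determines the answer. Conditioned on the resulting transcript, the sets $D_i$ remain independent.

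Call agent $i$ \emph{unchecked} if she received at most $8Q/n$ queries, her bundle has at most $16$ goods, and no good of $D_i$ was revealed. This is determined by the transcript. Each of the first two conditions is violated by at most $n/8$ agents. Except with probability $e^{-n/32}$, at least $3n/8$ agents have $D_i=\emptyset$, and then at least $n/8$ agents are unchecked.

For an unchecked agent $i$, let $E_i$ be the union of her bundle and of the sets of size below $h$ on which she was queried. For large $n$, its size $r$ satisfies
\[
r\le16+8hQ/n\le16+0.14\log_2n\le n/2 .
\]
All that the transcript says about $D_i$ is that it avoids a certain subset of $E_i$. So the conditional probability that $D_i$ is nonempty and avoids $E_i$ is at least
\[
\frac12\prod_{t=0}^{r-1}\frac{n-t}{2n-t}\ge\frac12\cdot4^{-r}\ge2^{-33}n^{-0.28}.
\]
If this happens for some unchecked agent, the allocation is not $\rho$-MMS. Hence the algorithm succeeds with probability at most $e^{-n/32}+\exp(-2^{-36}n^{0.72})$, which is below $\frac13$ for large $n$.

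Now suppose that a randomized algorithm succeeds with probability $\frac23$, and makes at most $Q/3$ queries in expectation, on every instance. If we stop it after $Q$ queries, it still succeeds with probability at least $\frac13$. For some fixing of its coins, this contradicts the bound above.
\end{proof}

Finally, we show that submodularity cannot be relaxed to XOS.

\begin{proof}[Proof of Proposition~\ref{pro:xos}]
Let $B_1,\dots,B_n$ be a random partition of $\M$. Put $u(S)=\max\{2|S|/n,\ 2m/n^2\}$ for $S\ne\emptyset$, and $u(\emptyset)=0$. All agents have the XOS valuation
\[
v(S)=\max\{u(S),\ |S\cap B_1|,\dots,|S\cap B_n|\}.
\]
For a fixed set $S$ we have $\E|S\cap B_j|\le u(S)/2$. By the Chernoff bound, $v(S)\ne u(S)$ with probability at most $ne^{-m/(3n^2)}$. Also, the MMS is at least $\min_j|B_j|$, which is at least $\frac m{2n}$, except with probability $ne^{-m/(8n)}$.

Fix the coins of the algorithm and run it on $u$. Its output contains a bundle $A$ with at most $m/n$ goods, so $u(A)\le2m/n^2$. Except with probability $(Q+2)ne^{-m/(8n^2)}$, the valuations $u$ and $v$ agree on all queries and on $A$, and the MMS of $v$ is at least $\frac m{2n}$. In that case the algorithm has the same output on $v$, and $v(A)$ is at most $\frac4n$ times the MMS. Averaging over the coins gives the required instance.
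\end{proof}

\end{document}
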